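\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\HH}{{\cal H}^3}
\newenvironment{pf}{\noindent{\sl Proof.}}{\hfill$\square$\medskip}

\title{Every $3$-manifold is uniformised by a subgroup of the hyperbolic group of least covolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every connected orientable $3$-manifold is homeomorphic to $\HH/G$ for some subgroup $G$ of the tetrahedral group $\Delta=[3,5,3]^+$. Every non-orientable one arises in the same way from the normaliser $\Omega$ of $[3,5,3]$. For a closed manifold, the least possible index of $G$ agrees, up to constant factors, with the least number of tetrahedra in a triangulation. Thus the smallest orientable hyperbolic $3$-orbifold is universal, and every closed $3$-manifold is the quotient of a maximally symmetric hyperbolic $3$-manifold by a group of isometries.
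\end{abstract}

\section{Introduction}

Let $\Gamma=[3,5,3]$ be the symmetry group of the icosahedral tessellation ${\cal I}=\{3,5,3\}$ of hyperbolic space $\HH$, let $\Omega$ be its normaliser in ${\rm Iso}\,\HH$, and let $\Delta$ and $\Omega^+$ be their orientation-preserving subgroups. Gehring and Martin~\cite{GM} and Marshall and Martin~\cite{MM} have proved that $\Omega^+$ is, up to conjugacy, the unique Kleinian group of least covolume. If $K$ is a torsion-free normal subgroup of finite index in $\Omega$, we will therefore call the manifold ${\cal M}=\HH/K$ {\sl maximally symmetric}. These manifolds play the part in dimension $3$ which Hurwitz surfaces play in dimension $2$.

Jones, Long and Mednykh~\cite{JLM} have classified the normal subgroups of $\Delta$ with quotient $L_2(q)$, and have examined the quotients of the corresponding manifolds by subgroups of $L_2(q)$. Among these they find $S^3$ and several manifolds built from one icosahedron. Here we ask which $3$-manifolds are quotients of maximally symmetric manifolds, and more generally which have the form $\HH/G$ with $G\leq\Omega$. The answer is that they all do. Throughout, a $3$-manifold is second countable and has empty boundary, unless a boundary is mentioned.

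\begin{thm}\label{A}
Every connected orientable $3$-manifold $M$ is homeomorphic to $\HH/G$ for some subgroup $G$ of $\Delta$. If $M$ is closed then $G$ has finite index.
\end{thm}

\begin{thm}\label{B}
Every connected non-orientable $3$-manifold $M$ is homeomorphic to $\HH/G$ for some subgroup $G$ of $\Omega$. If $M$ is closed then $G$ has finite index.
\end{thm}

A Kleinian group of finite covolume is {\sl universal\/} if every closed connected orientable $3$-manifold is the quotient of $\HH$ by one of its subgroups of finite index. Hilden, Lozano, Montesinos and Whitten~\cite{HLMW} found the first example, the orbifold group of the Borromean rings with labels $4,4,4$. This lies in the Coxeter group $[4,3,5]$ (see~\cite{HLM88}), so $[4,3,5]^+$ is universal. Its covolume $0.0717\ldots$ is the least among the earlier examples known to us. Hilden, Lozano and Montesinos~\cite{HLM10} have extended the result to labels $m,2p,2q$ with $m\geq 3$ and $p,q\geq 2$. They record a question of Sakuma, asking whether every hyperbolic orbifold with underlying space $S^3$ is universal.

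None of these groups embeds in $\Omega^+$, since they all contain rotations of even order greater than $2$, whereas the rotations in $\Omega^+$ have orders $2$, $3$ and $5$. Theorem~\ref{A} answers Sakuma's question for the smallest orbifold, though not in general, and it determines the smallest universal group:

\begin{cor}\label{C}
The group $\Omega^+$, of covolume $0.0390\ldots$, is universal. Up to conjugacy it is the unique universal Kleinian group of least covolume.
\end{cor}

\begin{cor}\label{D}
Every closed connected $3$-manifold is homeomorphic to ${\cal M}/S$, where $\cal M$ is a maximally symmetric hyperbolic $3$-manifold and $S$ is a group of isometries of $\cal M$.
\end{cor}

Futer and Shalen~\cite{FS} have shown that the underlying manifold of a hyperbolic orbifold of small volume is severely restricted. In the opposite direction, one can ask how large an index is needed to obtain a given closed manifold $M$. Let $t(M)$ be the least number of tetrahedra from which $M$ can be formed by pairing their faces.

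\begin{thm}\label{E}
There is a constant $C$ such that, for every closed $M$, the subgroup in Theorem~\ref{A} or~\ref{B} can be chosen with $|\Omega:G|\leq C\,t(M)$. Conversely, $|\Omega:G|\geq t(M)/12$ for every $G\leq\Omega$ with $\HH/G$ homeomorphic to $M$.
\end{thm}

We are not aware of an earlier linear bound for any universal group.

The proofs use several known ideas. Brumfiel {\it et al.}~\cite{BHL} use a Euclidean crystallographic group to produce branched coverings of $S^3$ by itself, and we do likewise. Our initial map from a manifold to $S^3$ is Alexander's~\cite{Ale}, and splitting its branch lines into simple ones is a standard device (see~\cite{BE,BHL}). The retriangulation in Lemma~\ref{bounded} appears, for closed manifolds, in work of Manin and Weinberger~\cite{MW}. The main new step is to find a subgroup of $\Delta$ to which such methods apply.

In \S 2 we locate a Coxeter prism in $\cal I$, and define a configuration of axes of order $2$ which we call a frame. In \S 3 we use the prism and the Weyl group of type $D_4$ to find a frame for a subgroup of $\Delta$. In \S 4 we show that all orientable $3$-manifolds are branched, in a particularly simple way, over one fixed graph in $S^3$. A frame allows us to move this branching onto axes of order $2$, which proves Theorems~\ref{A} and~\ref{B} in \S 5 and \S 6. The remaining statements are deduced in \S 7.

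\section{Subgroups of $\Omega$ and branched coverings}

\subsection{A prism}

We use the notation of~\cite{JLM}. The tetrahedron $T=ABCD$ has vertices at a vertex $A$, an edge-midpoint $B$, a face-centre $C$ and the centre $D$ of an icosahedron $I$ of $\cal I$. The reflections $a,b,c,d$ in the opposite faces generate $\Gamma$. We have $\Omega=\Gamma\langle r\rangle$, where the half-turn $r$ preserves $T$ and transposes $A$ with $D$, and $B$ with $C$. Each edge of $\cal I$ lies on the axis of a rotation of order $3$ in $\Delta$.

Let $\lambda$ be the line $AD$, and let $\tau$ be the translation along $\lambda$ taking $D$ to $A$. Then $\tau\in\Omega^+$. To see this, take an angular coordinate $\theta$ around $\lambda$, equal to $0$ at $B$ and $\pi/5$ at $C$. The central inversion of $I$, followed by $r$, takes $D$ to $A$, preserves the direction of $\lambda$, and sends $\theta$ to $\pi/5-(\theta+\pi)$. It is therefore the product of $\tau$ and the reflection in the plane $\theta=-2\pi/5$, and this reflection lies in $\langle b,c\rangle$.

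The five neighbours of $A$ in $I$ span a regular pentagon $F$, perpendicular to $\lambda$, whose sides are edges of $\cal I$. The convex hull of $F\cup\tau(F)$ is a pentagonal prism $P$ with base $F$.

\begin{lem}\label{prism}
The dihedral angles of $P$ are $\pi/3$ along the sides of $F$ and $\tau(F)$, and $\pi/2$ along its five lateral edges.
\end{lem}

\begin{pf}
The edges of $\cal I$ at a vertex point towards the vertices of a regular dodecahedron, and two consecutive sides of $F$ point towards the ends of a diagonal of one of its faces. The angles of $F$ therefore have cosine $1/3$, so the inradius $\rho$ of $F$ satisfies
\[\cosh^2\rho=\frac{2/3}{\sin^2(\pi/5)},\qquad \sinh^2\rho=\frac{\sqrt5\,(4+\sqrt5)}{15}.\]
The triangle $ABD$ has a right angle at $B$. Its angles at $D$ and $A$ are those between a $5$-fold axis of the icosahedral group and the nearest $2$-fold and $3$-fold axes. They have cotangents $\phi$ and $\phi^2/2$, where $\phi=(1+\sqrt5)/2$. The length $h$ of $AD$ therefore satisfies
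\[\cosh h=\frac{\phi^3}{2}=\frac{2+\sqrt5}{2},\qquad \tanh^2\frac h2=\frac{\sqrt5}{4+\sqrt5}.\]

The half-plane bounded by $\lambda$ which bisects a side of $F$ meets $P$ in a Saccheri quadrilateral with base $h$ and legs $\rho$. Its summit angle $\psi$ is the dihedral angle along that side and its translate. By~\cite[Theorem~2.3.1]{Bus},
\[\cot\psi=\sinh\rho\,\tanh(h/2)=1/\sqrt3,\]
so $\psi=\pi/3$. The spherical cosine rule at a vertex now shows that each lateral dihedral angle has cosine $-\frac14+\frac34\cdot\frac13=0$.
\end{pf}

Thus $P$ is a Coxeter polyhedron. So is the lower half $P_0$ of $P$, cut off by the plane midway between $F$ and $\tau(F)$, which meets the lateral faces at right angles. Let $\Pi$ and $\Pi_0$ be the even subgroups of their reflection groups.

The group $\Pi$ is generated by the rotations of order $3$ about the sides of $F$ and $\tau(F)$, and these lie in $\Delta$ since $\tau$ normalises $\Delta$. The group $\Pi_0$ is generated by the rotations about the sides of $F$, together with the product $\tau$ of the reflections in the base and top of $P_0$. Hence
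\[\Pi\leq\Delta\quad{\rm and}\quad\Pi_0\leq\Omega^+,\eqno(2.1)\]
with finite index since $P$ is compact. The quotients $\HH/\Pi$ and $\HH/\Pi_0$ are the doubles of $P$ and $P_0$.

\subsection{Branched coverings and frames}

We work in the piecewise linear category. Let $\cal G$ be a finite graph in a closed $3$-manifold $N$. A map $f:M\to N$ is a {\sl branched covering over\/} $\cal G$ if each point of $N$ has a ball neighbourhood $U$, meeting $\cal G$ in a cone or not at all, with the following property: on each component of $f^{-1}(U)$, the map $f$ is the cone on a finite covering $S^2\to\partial U$ branched only over points of $\cal G$. The degree of $f$ may be infinite. We call $f$ {\sl elementary\/} if all these coverings of $2$-spheres have degree $1$ or $2$. The branch points in $M$ then form a $1$-manifold, though different parts of it may have the same image in $\cal G$.

If $\Lambda$ is a cocompact Kleinian group, then ${\cal O}=\HH/\Lambda$ is a closed $3$-manifold containing a singular graph $\Sigma({\cal O})$. Its edges are labelled with the orders of the corresponding rotation groups. We write $\Sigma_2({\cal O})$ for the union of the closed edges labelled $2$. The next lemma is standard.

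\begin{lem}\label{cover}
Let $M$ be connected, and let $f:M\to{\cal O}=\HH/\Lambda$ be a branched covering over $\Sigma({\cal O})$ whose branching indices over each edge divide its label. Then $f$ is equivalent to the projection $\HH/G\to\HH/\Lambda$ for a subgroup $G$ of index $\deg f$ in $\Lambda$. If an involution $\iota$ of $M$ covers the map of $\cal O$ induced by an isometry $g$ normalising $\Lambda$, then $\iota$ is induced by an element of $g\Lambda$ normalising $G$.
\end{lem}

\begin{pf}
The group $\Lambda$ is obtained from $\pi_1({\cal O}\setminus\Sigma({\cal O}))$ by killing the $m$-th power of a meridian of each edge labelled $m$. The monodromy of $f$ therefore gives a transitive action of $\Lambda$; let $G$ be a point stabiliser. Over ${\cal O}\setminus\Sigma({\cal O})$ both assertions follow from covering space theory. They extend over $\Sigma({\cal O})$ because a branched covering is the unique completion of its unbranched part~\cite{Fox}.
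\end{pf}

Note that labels are preserved wherever $f$ is a local homeomorphism.

A properly embedded arc in a ball $Q\subset S^3$ is {\sl unknotted\/} if a homeomorphism of $Q$ takes it to a diameter. Equivalently, closing it with an arc in $\partial Q$ gives the trivial knot. By coning, any two unknotted arcs with the same ends differ by a homeomorphism of $Q$ which fixes $\partial Q$ pointwise.

A {\sl frame\/} for $\cal O$ is an identification of $\cal O$ with the double $Q_0\cup Q_1\cong S^3$ of the cube $[0,1]^3$ such that
\begin{enumerate}
\item the twelve edges of the cube lie in $\Sigma_2({\cal O})$, and
\item any two of the six {\sl marked points}
\[(0,0,\tfrac12),\ (1,0,\tfrac12),\ (0,1,\tfrac12),\ (1,1,\tfrac12),\ (0,\tfrac12,0),\ (0,\tfrac12,1)\]
are joined by an unknotted arc in $Q_0$ which lies in $\Sigma_2({\cal O})$.
\end{enumerate}
No condition is placed on the rest of the singular graph.

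\section{A frame for a subgroup of $\Delta$}

\begin{prop}\label{frame}
There is a subgroup $\Lambda$ of finite index in $\Pi$ such that $\HH/\Lambda$ has a frame.
\end{prop}

The middle plane of $P$ divides $\HH/\Pi$ into two balls $E$ and $E'$. Each is the double of $P_0$ along its base and lateral faces, and they are glued by the identity map of their boundaries. Each contains a circle labelled $3$, joined to the boundary by five arcs labelled $2$. We will construct a covering $X$ of $E$ with $24$ boundary spheres, and close it off with $24$ copies of a ball $Y$ covering $E'$.

\subsection{A covering with $96$ sheets}

Let $W$ be the Weyl group of type $D_4$, consisting of the signed permutations of the coordinates of ${\bf R}^4$ with an even number of sign changes. Let $W^+$ be its orientation-preserving subgroup, of order $96$. By radial projection we identify $S^3$ with the boundary of the $4$-cube $[-1,1]^4$. The $24$ roots $\pm e_m\pm e_n$ are then the centres of its square faces.

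A fundamental tetrahedron for $W$ on $S^3$ is given by $x_1\geq x_2\geq x_3\geq|x_4|$. The three faces through its vertex $(1,1,0,0)$ are mutually perpendicular, and each meets the opposite face $x_2=x_3$ at an angle $\pi/3$. Let $X$ be obtained from $S^3$ by removing the interiors of equal small round balls $B_v$ centred at the roots $v$. This truncates the tetrahedron to a triangular prism $P_1$ with base in $x_2=x_3$. The quotient $X/W^+$ is the double of $P_1$ along its base and lateral faces.

Let $\ell$ be the part in $X$ of the segment from $(1,1,0,0)$ to $(1,1,1,0)$. It runs down the middle of the lateral face $x_1=x_2$ of $P_1$. Choose a homeomorphism $P_0\to P_1$ taking base to base and top to top, three of the lateral edges to the lateral edges of $P_1$, and a fourth to $\ell$. (The fifth goes into a lateral face, and plays no further part.) This identifies $E$ with $X/W^+$.

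The projection $X\to E$ has branching index $3$ over the circle, $2$ over three of the arcs, and $1$ over the other two. In particular it is unbranched along the interiors of the $96$ images of $\ell$ under $W^+$. We call these images {\sl spokes}. There are four in each square face of the $4$-cube, running from the sphere around its centre to the midpoints of its sides. The stabiliser $W^+_v$ of a root $v$ permutes the four spokes at $v$ transitively.

\subsection{A covering with four sheets}

Identify ${\bf R}^4$ with the quaternions, with basis $1,i,j,k$. Let $H$ be the subgroup of $W^+$ generated by the left multiplications by $i$ and $j$ and the automorphism $\omega:i\mapsto j\mapsto k\mapsto i$. Then $H\cong SL_2(3)$ has order $24$, and its only involution is $-1$.

The orbit of $1+i$ under the left multiplications is $\{\pm1\pm i,\,\pm j\pm k\}$, so $H$ permutes the $24$ roots regularly. Hence $Y=X/H$ has a single boundary sphere, and each $\partial B_v$ is mapped homeomorphically onto it. The induced map $Y\to E$ has degree $4$, and its branching indices divide the labels.

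The three spokes which end at $1+i+j$ form a tripod. Let $Z$ be its image in $Y$.

\begin{lem}\label{tripod}
The pair $(Y,Z)$ is homeomorphic to a ball with three radii.
\end{lem}

\begin{pf}
The group $H$ is generated by the conjugates of $\omega$, which have fixed points in $S^3$. The closed $3$-manifold $S^3/H$ is therefore simply connected~\cite{Arm}, so it is a $3$-sphere by the Poincar\'e--Perelman theorem. Thus $Y$ is a ball.

We now use the cell decomposition of $S^3$ given by the $24$-cell, the convex hull of the roots. Its edges have trivial stabilisers in $H$, since its vertices do and $-1$ preserves no edge. Consider its triangular faces
\[R_0=\{1+i,\,1+j,\,i+j\},\quad R_1=\{1+i,\,1+j,\,1+k\},\quad R_2=\{1+i,\,i+j,\,i-k\}.\]
The tripod lies in $R_0$, running from its centre towards its vertices. The faces $R_1$ and $R_2$ meet $R_0$ along two different edges. They are rotated by the elements $\omega$ and $q\mapsto i\,\omega(i^{-1}q)$ of order $3$ in $H$.

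The stabiliser of $R_0$ is trivial. Indeed, a non-identity element of it would have order $3$ and fix $1+i+j$, so it would permute $1,i,j$ and fix $k$. But the stabiliser of $k$ in $H$ is the group of order $3$ generated by $q\mapsto k\,\omega(k^{-1}q)$, and this map sends $1$ to $-j$.

The three edges of $R_0$ lie in different orbits of $H$. To see this, note that the images of $R_0$ under $W$ correspond to the edges of the $4$-cube, the vertices of each being the centres of the three squares containing that edge. Two squares share at most one edge, so no two of these triangles have a common edge. An element of $H$ taking one edge of $R_0$ to another would therefore preserve $R_0$.

It follows that the hexagon $R_0\cap X$ embeds in $Y$, with three alternate sides on $\partial Y$. It also follows that $R_0,R_1,R_2$ lie in different orbits. For $m=1,2$ the image of $R_m\cap X$ is a disc, bounded by an arc in $\partial Y$ and one of the other three sides of the hexagon. The union of these three images is a disc which meets $\partial Y$ in a single arc of its own boundary. Such a disc is equivalent, under a homeomorphism of $Y$, to a flat half-disc in a round ball. It contains $Z$, with the ends of $Z$ on that arc, so $Z$ is standard.
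\end{pf}

\subsection{Proof of Proposition~\ref{frame}}

For each root $v$ choose $g_v\in W^+_v$, and attach a copy of $Y$ to $X$ by the map
\[\partial B_v\stackrel{g_v}{\longrightarrow}\partial B_v\longrightarrow\partial Y.\]
Map $X$ to $E$ and each copy of $Y$ to $E'$. These maps agree on the boundary spheres, since $X\to E$ is invariant under $W^+$. By Lemma~\ref{cover} the resulting manifold is ${\cal O}=\HH/\Lambda$, where $|\Pi:\Lambda|=96$. The spokes and the $24$ copies of $Z$ lie in $\Sigma_2({\cal O})$.

The copy of $Z$ at $v$ joins three of the four spokes at $v$, and by choosing $g_v$ we can make these any three we wish. By Lemma~\ref{tripod} and coning, we can identify the copy of $Y$ at $v$ with $B_v$ so that $Z$ consists of radii. Thus $\cal O$ is identified with the boundary of the $4$-cube, and we have shown the following.

\medskip
\noindent$(*)$ {\sl We can arrange that, in each square face, $\Sigma_2({\cal O})$ contains the segments from the centre to the midpoints of any three prescribed sides.}
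\medskip

Write the $4$-cube as a product $U\times V$ of two squares. Let $u_1,\ldots,u_4$ be the sides of $U$ in cyclic order, with midpoints $n_1,\ldots,n_4$, and let $p_i$ be the corner $u_i\cap u_{i+1}$. Let $v_1,\ldots,v_4$ be the sides of $V$ in cyclic order, with midpoints $m_1,\ldots,m_4$. Let $J$ be the shorter arc of $\partial V$ from $m_1$ to $m_2$.

Put $Q_1=U\times J$, and let $Q_0$ be the complementary ball. The graph
\[\bigl(\partial U\times\{m_1,m_2\}\bigr)\cup\bigl(\{n_1,\ldots,n_4\}\times J\bigr)\eqno(3.1)\]
divides $\partial Q_1$ in the same way as the edges of a cube. Next form a tree in $Q_0$ as follows. In each square $\{p_i\}\times V$, join the centre to $(p_i,m_1)$, $(p_i,m_2)$ and $(p_i,m_3)$. Then connect these four tripods by the arc $(u_2\cup u_3\cup u_4)\times\{m_3\}$.

Together, the graph (3.1) and the tree use three segments in each of the squares $u_i\times v_1$, $u_i\times v_2$ and $\{p_i\}\times V$, at most two in each square $u_i\times v_3$, and no others. By $(*)$ we may assume that both lie in $\Sigma_2({\cal O})$.

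The tree meets $\partial Q_0$ only in its leaves $(p_i,m_1)$ and $(p_i,m_2)$. These are the midpoints of eight edges of the cube, forming two parallel classes. For a suitable choice of coordinates they include the six marked points.

It remains to see that the path in the tree between any two leaves is unknotted. Suppose that the leaves lie over $p_i$ and $p_j$. If $i=j$, the path and the arc $\{p_i\}\times J$ form a simple closed curve in the disc $\{p_i\}\times V$. If $i\neq j$, let $L$ be the arc of $u_2\cup u_3\cup u_4$ from $p_i$ to $p_j$. The path lies in the $2$-sphere $\partial(L\times V)$, and it can be closed by an arc in the disc $L\times J$, which lies both in this sphere and in $\partial Q_0$. In either case we obtain the trivial knot, so $\cal O$ has a frame. \hfill$\square$

\section{A fixed branch set}

\subsection{Bounded triangulations}

For closed manifolds the next lemma can be found in~\cite{MW}. We give a proof which also covers open manifolds, using a form of Kirkpatrick's hierarchy of planar triangulations~\cite{Kir}.

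\begin{lem}\label{bounded}
There is a constant $C_0$ such that every $3$-manifold $M$ has a simplicial triangulation in which each vertex lies in at most $C_0$ tetrahedra, and which has at most $C_0\,t(M)$ tetrahedra if $M$ is closed.
\end{lem}

\begin{pf}
Let $S$ be a simplicial $2$-sphere with $n$ vertices, all of valency at most $100$. We first show that $S$ bounds a simplicial ball with $O(n)$ tetrahedra and bounded valencies, all bounds being absolute.

Suppose that $n>4$. Call a vertex {\sl heavy\/} if its valency is at least $99$. Call it {\sl removable\/} if its valency is $3$ or $4$, or if its valency is $5$ or $6$ and it has at most one heavy neighbour. Let there be $n_1$ heavy and $n_2$ removable vertices.

The valencies $d(v)$ have sum $6n-12$, so $n_1\leq6n/99$ and $\sum_v(7-d(v))>n$. A non-removable vertex of valency $5$ or $6$ contributes at most $2$ to this sum, and it has at least two heavy neighbours. The total contribution of such vertices is therefore at most the sum of the valencies of the heavy vertices. Hence $n<4n_2+7n_1$, and so $n_2>n/8$. We can therefore choose at least $\varepsilon n$ removable vertices with disjoint closed stars, where $\varepsilon>0$ is absolute.

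Let $v$ be one of them, of valency $d$. If $d=3$, replace its star by a single triangle. If $d\geq4$, the edges of $S$ joining non-consecutive vertices of its link are non-crossing chords of a $d$-gon, so at least two vertices of the link lie on no chord. Choose such a vertex $u$, not heavy if $d\geq5$, and replace the star of $v$ by the fan of triangles with apex $u$. This creates no repeated edges or triangles. It increases the valency of $u$ by $d-4$, and increases no other valency. Doing this for all the chosen vertices gives a simplicial sphere $S'$ with at most $(1-\varepsilon)n$ vertices, all of valency at most $100$.

Triangulate $S\times[0,1]$ without further vertices. Along the star of each chosen $v$ in $S\times\{1\}$, attach the cone with apex $v$ over the triangles replacing it. The result is a spherical shell between $S$ and $S'$, with $O(n)$ tetrahedra and bounded valencies. Repeat the process until four vertices remain, and finish with a cone. The sizes of the shells decrease geometrically, and each vertex lies in at most two of them, so we have the required ball.

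Now take a simplicial triangulation of $M$. If $M$ is closed, two barycentric subdivisions of a minimal face-pairing give one with $24^2\,t(M)$ tetrahedra. Pass to the dual cell decomposition, and triangulate each of its polygons by a zigzag, so that each vertex lies on at most two diagonals of that polygon. The boundary of each $3$-cell becomes a simplicial sphere with valencies at most $9$. Fill each of these spheres as above. Each vertex of the dual decomposition lies in exactly four $3$-cells, so the result has the stated properties.
\end{pf}

\subsection{The graph}

Let $s$ be a reflection of $S^3$; we call its fixed $2$-sphere the {\sl mirror}.

\begin{prop}\label{graph}
There are a constant $C_1$ and a finite graph ${\cal G}\subset S^3$ with the following properties:
\vskip2pt
\noindent{\rm(a)} $\cal G$ has valencies at most $3$, is invariant under $s$, and meets the mirror transversally at finitely many interior points of edges;
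\vskip2pt
\noindent{\rm(b)} every connected orientable $3$-manifold $M$ has an elementary branched covering $f:M\to S^3$ over $\cal G$;
\vskip2pt
\noindent{\rm(c)} if $M$ is connected and non-orientable, with orientable double cover $\widetilde M$ and covering involution $\iota$, then there is an elementary branched covering $f:\widetilde M\to S^3$ over $\cal G$ with $f\iota=sf$;
\vskip2pt
\noindent{\rm(d)} in both cases $\deg f\leq C_1\,t(M)$ if $M$ is closed.
\end{prop}

\begin{pf}
Let $\widetilde M$ be the orientation double cover of $M$, with involution $\iota$. If $M$ is orientable then $\widetilde M$ consists of two copies of $M$, so (b) will follow by restricting the map constructed below to one of them.

Take the barycentric subdivision of a triangulation of $M$ given by Lemma~\ref{bounded}, and lift it to $\widetilde M$. Each vertex has a type $0,1,2$ or $3$. Regard $S^3$ as the double of a tetrahedron with vertices of these four types, with $s$ transposing the two copies. Map each tetrahedron of $\widetilde M$, preserving types, to one copy or the other according to its orientation. This gives a branched covering $f$ over the $1$-skeleton, with $f\iota=sf$. Its degree is bounded as in (d), and will not be changed by what follows.

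Take an $s$-invariant regular neighbourhood of the $1$-skeleton, made up of four balls and six tubes $D^2\times[0,1]$, with $s$ acting on $D^2$ by complex conjugation. Its inverse image consists of a ball for each vertex of $\widetilde M$ and a tube for each edge. On each tube $f$ has the form $(z,x)\mapsto(z^d,x)$. The degrees of $f$ on these balls and tubes are at most some absolute constant $d_0$.

Colour the edges of $M$ from a fixed finite set of colours, so that edges with a common vertex have different colours. For the colours $j$, fix pairwise disjoint sets $X_j$ of $d_0$ points in the open upper half of $D^2$. For each edge of $M$, of colour $j$, choose one of its two lifts. On the tube of that lift, replace $z^d$ by a branched covering $D^2\to D^2$ with the same boundary values, having $d-1$ simple critical points with distinct images in $X_j$. (Such a map is obtained by perturbing $z^d$ and then moving its critical values by a homeomorphism of $D^2$.) Define $f$ on the tube of the other lift by $f\iota=sf$.

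The boundary sphere of each vertex ball now covers the boundary of one of the four balls in $S^3$. Because of the colouring this covering is {\sl simple\/}: all its critical points have local degree $2$, and they have distinct images. Its degree is at most $d_0$ and its critical values lie in a fixed finite set. Up to homeomorphisms of the domain, there are therefore only finitely many possibilities for it, independently of $M$.

Each of these extends to a branched covering of one ball by another, which is simple and is branched over a {\sl tangle}, that is, a union of disjoint proper arcs. Indeed, by the theorem of L\"uroth and Clebsch (see~\cite{BE}), any two simple coverings $S^2\to S^2$ of the same degree $d$ are equivalent under homeomorphisms of domain and range. One of them bounds the covering of a ball branched over $d-1$ parallel unknotted arcs, with monodromy permutations $(1,2),(2,3),\ldots,(d-1,d)$, and the total space of this covering is a ball. The homeomorphisms extend over the balls by coning.

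Fix one such extension for each of the finitely many possibilities. For each vertex of $M$, use the appropriate extension to redefine $f$ on the ball around one of its lifts, and use $f\iota=sf$ on the other. Then $f$ is an elementary branched covering. Its branch set lies in the union $\cal G$ of the arcs $X_j\times[0,1]$ in the six tubes, the finitely many chosen tangles, and the images of all these under $s$.

To obtain (a), we adjust each chosen tangle once and for all by an isotopy fixing the boundary of its ball. We make all arcs with a common end, including those of the reflected tangles, start along a common segment and leave it at different points. We make each arc cross the mirror only along short perpendicular segments, which it shares with its own image under $s$. By general position the tangles and their images can be made disjoint elsewhere. Then $\cal G$ satisfies (a).
\end{pf}

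\section{Proof of Theorem~\ref{A}}

Let ${\cal O}=\HH/\Lambda=Q_0\cup Q_1$ have a frame. By (2.1) and Proposition~\ref{frame} we can take $\Lambda$ to have finite index in $\Delta$.

\subsection{Unfolding the frame}

Let $\varphi:{\bf R}\to[0,1]$ give the distance to the nearest even integer. Call the unit cube in ${\bf R}^3$ with least corner $(i,j,k)\in{\bf Z}^3$ {\sl even\/} or {\sl odd\/} according to the parity of $i+j+k$. Let ${\cal O}_n\cong S^3$ be the double of the box $[-n,n+1]^3$.

Define a map ${\cal O}_n\to{\cal O}$ by applying $\varphi$ to each coordinate. In the first copy of the box, even cubes go to $Q_0$ and odd cubes to $Q_1$; in the second copy this is reversed. Each edge of ${\cal O}_n$ lies in two or four cubes, so this is a branched covering over the twelve edges of the frame, with branching indices $1$ and $2$. By Lemma~\ref{cover}, ${\cal O}_n=\HH/\Lambda_n$ for a subgroup $\Lambda_n$ of finite index in $\Lambda$.

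We now work in the first copy of the box, with coordinates $x,y,z$. Each even cube $Q$ has six marked points. They are the midpoints of its four vertical edges, and those of the top and bottom edges of the face on which $x$ is an even integer. The second condition in the definition of a frame gives the following.

\medskip
\noindent$(**)$ {\sl Any two marked points of $Q$ are joined by an unknotted arc in $Q$ lying in $\Sigma_2({\cal O}_n)$.}
\medskip

Join the centre of every even cube in ${\bf R}^3$ to its marked points by straight segments, and call the resulting graph $\cal N$. The centres of the even cubes with $k$ even form a translate of the lattice with basis $(1,1,0)$, $(1,-1,0)$, $(0,0,2)$. Let $\cal L$ be the graph joining those centres which differ by a basis vector; it is an affine image of the usual cubic grid.

The horizontal edges of $\cal L$ lie in $\cal N$. The ends of each vertical edge are joined in $\cal N$ by a path through the centre of the cube $(i-1,j,k+1)$ or $(i+1,j,k+1)$, as $i$ is even or odd. This path and the vertical edge bound a triangle in the plane $y=j+\frac12$. These triangles meet each other, and the other edges of $\cal L$, only at vertices of $\cal L$. By pushing edges across them, any finite subgraph of $\cal L$ can be isotoped to a subgraph of $\cal N$.

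Any finite graph in ${\bf R}^3$ with valencies at most $3$ is isotopic to a subgraph of $\cal L$. For this, take a diagram of the graph in a horizontal plane, redraw it at a large scale using the two horizontal directions of $\cal L$, and raise each overpass by one vertical edge. Hence, for some fixed $n$, we can identify $S^3$ with ${\cal O}_n$ so that the graph $\cal G$ of Proposition~\ref{graph} is a subgraph of $\cal N$ in the interior of the first box.

\subsection{Moving the branch set}

Let $M$ be connected and orientable, and let $f:M\to{\cal O}_n$ be the elementary branched covering over $\cal G$ given by Proposition~\ref{graph}(b).

Let $Q$ be an even cube which meets $\cal G$. Then ${\cal G}\cap Q$ is a cone from the centre of $Q$, so $f$ has the same form over $Q$ as over a small ball around the centre. Each component $\widehat Q$ of $f^{-1}(Q)$ is therefore a ball. It is mapped to $Q$ either homeomorphically, or as a double covering branched over an arc $\alpha$ made up of two radial segments.

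In the second case $\alpha$ is an unknotted arc joining two marked points. By $(**)$ there is a homeomorphism $h_\alpha$ of $Q$, fixing $\partial Q$ pointwise, with
\[h_\alpha(\alpha)\subset\Sigma_2({\cal O}_n).\]
Replace $f$ by $h_\alpha f$ on $\widehat Q$. Since $f$ is unchanged on $\partial\widehat Q$, we can do this for all $Q$ and $\widehat Q$ at once. Different components over the same cube may use different arcs, and these arcs need not be disjoint.

Near each point of $M$, the new map is $f$ followed by one of finitely many homeomorphisms of ${\cal O}_n$. It is therefore again an elementary branched covering, of the same degree, and it is now branched only over $\Sigma_2({\cal O}_n)$. By Lemma~\ref{cover}, $M$ is homeomorphic to $\HH/G$, where
\[G\leq\Lambda_n\leq\Delta\quad{\rm and}\quad|\Lambda_n:G|=\deg f.\eqno(5.1)\]
This index is finite if $M$ is closed. \hfill$\square$

\section{Non-orientable manifolds: proof of Theorem~\ref{B}}

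Here we need a frame with a reflection symmetry, and we obtain one from $\Pi_0\leq\Omega^+$.

In the double $\HH/\Pi_0\cong S^3$ of $P_0$, the unknotted circle $\partial F$ has label $3$. It bounds the disc formed by the top and lateral faces of $P_0$. This disc contains a {\sl wheel\/} with all labels $2$, consisting of the top pentagon and the five lateral edges.

Let $\cal O$ be the $3$-fold cyclic covering branched over $\partial F$. Then ${\cal O}\cong S^3$, and by Lemma~\ref{cover} it is the quotient of $\HH$ by a subgroup of $\Pi_0$. The disc lifts to three discs $F_1,F_2,F_3$ with a common boundary, each containing a wheel in $\Sigma_2({\cal O})$.

The reflection $c\in\Gamma$ in the plane $ABD$ preserves $P_0$ and fixes one of its lateral edges. It induces a reflection of $\HH/\Pi_0$, which lifts to a reflection $s$ of $\cal O$ preserving each $F_m$.

On the sphere $F_1\cup F_2$, the two wheels form the graph of a pentagonal prism, and $s$ fixes one of its lateral edges $e$. Deleting the interior of $e$ leaves the graph of a cube, with the ends of $e$ as the midpoints of the top and bottom edges of one lateral face. Let $Q_0$ be the ball bounded by $F_1\cup F_2$ which contains $F_3$. We enlarge it by a thin $s$-invariant lens along $e$, so that $e$ becomes a proper arc parallel to $\partial Q_0$.

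The wheel in $F_3$ is attached at the midpoints of the four vertical edges of the cube and at the midpoint of $e$. Any two of the six marked points are therefore joined in $\Sigma_2({\cal O})$ by $e$, or by an arc in $F_3$, or by an arc in $F_3$ followed by half of $e$. These arcs are unknotted in $Q_0$, since $F_3$ is a spanning disc of the original ball and $e$ lies in the boundary of that ball. Thus $\cal O$ has a frame, and we can choose its coordinates so that $s$ acts on both cubes by $y\mapsto1-y$.

Now repeat \S 5 with this frame. We have $\varphi(1-y)=1-\varphi(y)$, and the map $y\mapsto1-y$ preserves the parity of the unit cubes. Hence $s$ lifts to the reflection $y\mapsto1-y$ of ${\cal O}_n$, which we also call $s$. It preserves $\Sigma_2({\cal O}_n)$, and it is a symmetry of $\cal N$ and $\cal L$.

Apply the diagram argument of \S 5.1 to the half of $\cal G$ on one side of its mirror. By Proposition~\ref{graph}(a), we can place this half in ${\cal N}\cap\{y\geq\frac12\}$, meeting the plane $y=\frac12$ just at the points where it met the mirror. Reflecting, we obtain an identification of $S^3$ with ${\cal O}_n$, for some fixed $n$, which respects $s$ and makes $\cal G$ a subgraph of $\cal N$.

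Let $M$ be connected and non-orientable, and let $f:\widetilde M\to{\cal O}_n$ be given by Proposition~\ref{graph}(c). The involution $\iota$ has no fixed points, so it preserves none of the balls $\widehat Q$ of \S 5.2. From each pair $\widehat Q,\iota\widehat Q$ on which $f$ is branched, choose one member $\widehat Q$. Replace $f$ by $h_\alpha f$ on $\widehat Q$, and by $sh_\alpha sf$ on $\iota\widehat Q$.

The new map is branched only over $\Sigma_2({\cal O}_n)$, and it still satisfies $f\iota=sf$. By Lemma~\ref{cover}, $\widetilde M=\HH/G^+$ for some $G^+\leq\Pi_0$. The involution $\iota$ covers the map of $\HH/\Pi_0$ induced by $c$, so it is induced by an element $g\in c\Pi_0\subset\Omega$ normalising $G^+$. Then $M=\HH/G$, where $G=\langle G^+,g\rangle\leq\Omega$, and the index is finite if $M$ is closed. \hfill$\square$

\section{Proofs of Theorem~\ref{E} and the corollaries}

The groups $\Lambda_n$ used in \S 5 and \S 6 depend only on $\cal G$, and not on $M$. By (5.1) and its counterpart for $G^+$, we have
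\[|\Omega:G|\leq|\Omega:\Lambda_n|\deg f\leq|\Omega:\Lambda_n|\,C_1\,t(M),\]
which is the upper bound in Theorem~\ref{E}.

For the lower bound, subdivide each image of $T$ barycentrically into $24$ tetrahedra. The group $\Omega$ permutes these freely, with $12$ orbits. If $M=\HH/G$ then $G$ contains no reflections, since $M$ has no boundary. Thus $M$ is formed by pairing the faces of $12\,|\Omega:G|$ tetrahedra, and $t(M)\leq12\,|\Omega:G|$. This proves Theorem~\ref{E}.

Since $\Delta$ has index $2$ in $\Omega^+$, Theorem~\ref{A} shows that $\Omega^+$ is universal. The rest of Corollary~\ref{C} follows from the result of~\cite{GM,MM} quoted in \S 1.

For Corollary~\ref{D}, write $M=\HH/G$ with $G$ of finite index in $\Omega$. By Selberg's lemma $G$ has a torsion-free subgroup of finite index; let $K$ be the intersection of its conjugates in $\Omega$. Then ${\cal M}=\HH/K$ is maximally symmetric, and $M={\cal M}/S$ where $S=G/K$. \hfill$\square$

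\begin{thebibliography}{99}

\bibitem{Ale} J.~W.~Alexander, Note on Riemann spaces, {\sl Bull. Amer. Math. Soc.} 26 (1920), 370--372.

\bibitem{Arm} M.~A.~Armstrong, The fundamental group of the orbit space of a discontinuous group, {\sl Proc. Cambridge Philos. Soc.} 64 (1968), 299--301.

\bibitem{BE} I.~Berstein and A.~L.~Edmonds, On the construction of branched coverings of low-dimensional manifolds, {\sl Trans. Amer. Math. Soc.} 247 (1979), 87--124.

\bibitem{BHL} G.~Brumfiel, H.~Hilden, M.~T.~Lozano, J.~M.~Montesinos-Amilibia, E.~Ramirez-Losada, H.~Short, D.~Tejada and M.~Toro, Three manifolds as geometric branched coverings of the three sphere, arXiv:0710.1960.

\bibitem{Bus} P.~Buser, {\sl Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, Boston, 1992.

\bibitem{Fox} R.~H.~Fox, Covering spaces with singularities, in {\sl Algebraic Geometry and Topology}, Princeton Univ. Press, 1957, 243--257.

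\bibitem{FS} D.~Futer and P.~B.~Shalen, The underlying manifold of a low-volume hyperbolic $3$-orbifold, arXiv:2609.16212.

\bibitem{GM} F.~W.~Gehring and G.~J.~Martin, Minimal co-volume hyperbolic lattices, I, {\sl Ann. of Math.} 170 (2009), 123--161.

\bibitem{HLM88} H.~M.~Hilden, M.~T.~Lozano and J.~M.~Montesinos, On the universal group of the Borromean rings, in {\sl Differential Topology}, Lecture Notes in Math. 1350, Springer, 1988.

\bibitem{HLM10} H.~M.~Hilden, M.~T.~Lozano and J.~M.~Montesinos-Amilibia, On universal hyperbolic orbifold structures in $S^3$ with the Borromean rings as singularity, {\sl Hiroshima Math. J.} 40 (2010), 357--370.

\bibitem{HLMW} H.~M.~Hilden, M.~T.~Lozano, J.~M.~Montesinos and W.~C.~Whitten, On universal groups and three-manifolds, {\sl Invent. Math.} 87 (1987), 441--456.

\bibitem{JLM} G.~A.~Jones, C.~D.~Long and A.~D.~Mednykh, Hyperbolic manifolds and tessellations of type $\{3,5,3\}$ associated with $L_2(q)$, arXiv preprint, June 2011.

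\bibitem{Kir} D.~Kirkpatrick, Optimal search in planar subdivisions, {\sl SIAM J. Comput.} 12 (1983), 28--35.

\bibitem{MW} F.~Manin and S.~Weinberger, Quantitative PL bordism, arXiv:2311.16389.

\bibitem{MM} T.~H.~Marshall and G.~J.~Martin, Minimal co-volume hyperbolic lattices, II, {\sl Ann. of Math.} 176 (2012), 261--301.

\end{thebibliography}

\end{document}
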